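\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}

\title{Tight and Near-Tight Distributed\\Connected Domination in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the best ratio that deterministic constant-round $\LOCAL$
algorithms can approach for minimum weakly connected dominating set on
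planar graphs. For every $\eps>0$, ratio $6+\eps$ is possible and ratio
$6-\eps$ is not. For minimum connected dominating set, we obtain ratio
$4+\eps$ and rule out $3-\eps$. The best ratio given by the earlier
algorithms for this problem is $42$. Both of our constants are below
$7$, the optimal ratio for domination without a connectivity requirement.
The upper bounds follow from a structural theorem on random solutions.
Take any random connected dominating set of a planar graph, and let $H$
consist of the vertices that it contains with probability at least $1/4$.
Then $H$ can be completed to a solution at a cost of at most four times
the total probability of the other vertices. For weakly connected
domination the same holds with $1/6$ and six. The completion is local up
to an arbitrarily small error. Vertices need no embedding and no global
information about the graph. We also show that the limiting ratio for
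connected domination on outerplanar graphs is exactly $2$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph. A set $D\subseteq V$ is dominating if
each vertex outside $D$ is adjacent to a vertex of $D$. A dominating set
is \emph{connected} if it induces a connected subgraph. It is
\emph{weakly connected} if the edges with at least one end in $D$ form a
connected spanning subgraph. In both cases we want $D$ to be as small as
possible.

These two problems are standard models of routing backbones and
clustering in ad hoc networks \cite{ChenLiestman,Dubhashi}. We consider
them in the $\LOCAL$ model \cite{Linial}. The graph is the network, each
vertex has a distinct identifier, and in each round neighbors may exchange
messages of any length. Computation inside a vertex is free. We ask which
approximation ratios a deterministic algorithm can reach on planar graphs
when the number of rounds does not depend on the graph.

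Without the connectivity requirement, this question has been answered.
The first constant ratio was $130$ \cite{LPW}. It was lowered to $52$
\cite{Waw14}, to $11+\eps$ \cite{Heydt}, and to $8+\eps$ \cite{Waw26}.
In 2026, Amiri and Siebertz \cite{AS} and Picavet \cite{Picavet} reached
$7+\eps$, and Amiri, Siebertz and Wawrzyniak \cite{ASW} reached $7$.
This matches the lower bound of Hilke et al.~\cite{HLS}.

Much less is known for the connected problems. In 2018, Amiri et
al.~\cite{AORS} showed how to connect a dominating set of a planar graph
in constant time, losing a factor of six in the ratio. With the algorithm
of \cite{ASW}, this gives ratio $42$ for connected domination. We know of
no planar bound stated for weakly connected domination. The same
construction, with one vertex for each connection, gives $28$.
We prove the following two results.

\begin{theorem}\label{thm:weak}
For every $\eps>0$, minimum weakly connected dominating set on connected
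planar graphs has a deterministic constant-round $(6+\eps)$-approximation
in the $\LOCAL$ model. It has no such $(6-\eps)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:conn}
For every $\eps>0$, minimum connected dominating set on connected planar
graphs has a deterministic constant-round $(4+\eps)$-approximation in the
$\LOCAL$ model. It has no such $(3-\eps)$-approximation.
\end{theorem}

The first theorem settles the limiting ratio for weakly connected
domination. The second places the limiting ratio for connected domination
between three and four. We do not close this last gap.

The main new ingredient is Theorem~\ref{thm:structure}. It applies to
every probability distribution on solutions. It bounds both the number of
vertices missed by the likely vertices and the number of pieces that the
likely vertices form.

\paragraph*{Comparison with Amiri and Siebertz.}
Our first phase follows \cite{AS}. We cluster the graph at random, solve
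each cluster exactly, and let every vertex compute its probability of
being selected. The clustering goes back to \cite{CHW,LeviRon}, and the
passage to probabilities is due to Kuhn \cite{Kuhn}.

Amiri and Siebertz treat these probabilities as a fractional dominating
set and apply the threshold rounding of \cite{BansalUmboh,Dvorak}.
This costs a factor of seven before any connection is made. Even with our
third phase, that route gives only $14+\eps$ and $21+\eps$ for our two
problems. We use larger thresholds. The analysis uses the connectivity of
each random outcome, and pays for domination and connection in a single
inequality.

\paragraph*{Related work.}
Wawrzyniak \cite{Waw26} bounded the contacts between the blocks of a
partition of a planar graph into stars, by counting corners of faces that
meet three blocks. For weakly connected domination we need his bound for
arbitrary connected blocks. Lemma~\ref{lem:blocks} proves this extension
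and counts the same faces. Our third phase removes one edge from every
short cycle, a method used by Dubhashi et al.~\cite{Dubhashi}. The lower
bounds apply the Ramsey argument of Czygrinow et al.~\cite{CHW} to powers
of paths, as was done for domination in \cite{AS}.

On general graphs of maximum degree $\Delta$, both problems have
$O(\log\Delta)$-approximations in polylogarithmic time \cite{Dubhashi}.
On graphs of Euler genus $g$, Bonamy et al.~\cite{Bonamy} obtained ratio
$O(\sqrt g)$ for connected domination in constant time. With arbitrary
vertex weights, connected domination is no longer a local problem; see
Ghaffari \cite{Ghaffari}.

\paragraph*{Why the structural theorem gives six and four.}
Let $x_v$ be the probability that $v$ lies in a random solution of nearly
optimal expected size. Put $(\rho,s)=(6,1)$ for weakly connected
domination and $(\rho,s)=(4,2)$ for connected domination. Selecting
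$H=\{v:x_v\ge1/\rho\}$ costs at most $\rho\sum_{v\in H}x_v$. We then pay
one vertex for each undominated vertex and about $s$ vertices for each
piece of $H$. The structural theorem bounds this second payment by
$\rho\sum_{v\notin H}x_v$. The total is about $\rho$ times the optimum.

Sections~\ref{sec:weak} and~\ref{sec:conn} prove the two cases of the
structural theorem. Sections~\ref{sec:alg} and~\ref{sec:third} give the
algorithm and its analysis.

\section{Random backbones and the structural theorem}

Graphs are finite, nonempty and simple. After a contraction we discard
loops and repeated edges. The input graph $G=(V,E)$ is connected and
planar. For $Z\subseteq V$, the set $N[Z]$ consists of $Z$ and all its
neighbors, and $N(Z)=N[Z]\setminus Z$. We put $z^+=\max\{z,0\}$ and
$x(Z)=\sum_{v\in Z}x_v$.

\begin{definition}
For $D\subseteq V$, let $G\langle D\rangle$ be the graph on $N[D]$ formed
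by the edges with at least one end in $D$. We treat the two problems
together, using the following notation.
\begin{center}
\begin{tabular}{llcc}
\toprule
Case & $\kappa(D)$ & $s$ & $\rho$\\
\midrule
weakly connected & number of components of $G\langle D\rangle$ & $1$ & $6$\\
connected & number of components of $G[D]$ & $2$ & $4$\\
\bottomrule
\end{tabular}
\end{center}
Here $\kappa(\varnothing)=0$. A \textbf{backbone} is a dominating set $D$
with $\kappa(D)=1$, and $\OPT$ is the least size of a backbone.
\end{definition}

In both cases, every superset of a backbone is a backbone.

\begin{definition}\label{def:heavy}
A \textbf{random backbone} is a random set $S$ that is a backbone in every
outcome. Its \textbf{marginals} are $x_v=\Pr[v\in S]$. We write
\[
 H=\{v:x_v\ge1/\rho\},\qquad U=V\setminus N[H],\qquad X=x(V\setminus H).
\]
\end{definition}

\begin{theorem}\label{thm:structure}
Consider any random backbone of a connected planar graph. If $H$ is not a
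backbone, then
\[
 |U|+s\,\kappa(H)\le\rho X.
\]
\end{theorem}

The weakly connected case is Proposition~\ref{prop:weak}, and the
connected case is Proposition~\ref{prop:conn}. The embeddings and
triangulations in their proofs are never computed by the algorithm.

\section{Connected blocks and the weakly connected case}\label{sec:weak}

\begin{definition}
Let the vertices of a graph be partitioned into \textbf{blocks}, each
inducing a connected subgraph. A block is \textbf{foreign} to $v$ if it
does not contain $v$. Let $k_v$ be the number of foreign blocks that
contain a neighbor of $v$.
\end{definition}

Wawrzyniak \cite{Waw26} proved the next bound when each block is spanned
by a star and the centers are left out of the sum.

\begin{lemma}\label{lem:blocks}
For every partition of a planar graph into $q$ connected blocks,
\[
 \sum_v(k_v-2)^+\le(4q-12)^+.
\]
\end{lemma}
\begin{proof}
For $q\le3$ the sum is zero, so let $q\ge4$. Suppose that $k_v\le2$ and
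that $v$ has a neighbor in its own block. Contracting the edge to this
neighbor does not decrease the sum. We may therefore assume that $k_v\ge3$
unless $v$ is a block by itself. Adding edges decreases no $k_v$, so we may
also assume that the graph is a plane triangulation. Let it have $n$
vertices, and let $e$ of its edges lie inside blocks. Let $F_i$ count the
faces whose vertices meet exactly $i$ blocks. Then
\begin{equation}\label{eq:faces}
 F_1+F_2+F_3=2n-4,\qquad 3F_1+F_2=2e.
\end{equation}

Call $v$ \emph{enclosed} if $k_v=1$, and let $z$ count the enclosed
vertices. Each of them is a block by itself, with all neighbors in one
other block. Every other vertex $v$ has $k_v\ge2$. Split the cyclic order
of its neighbors into maximal intervals lying in one block. At least $k_v$
of these intervals are foreign.

We count the ends of foreign intervals over all vertices. A face meeting
three blocks gives two ends at each of its vertices. A face meeting two
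blocks gives one end at each of the two vertices that share a block. Thus
there are $3F_3+F_2$ foreign intervals. By \eqref{eq:faces},
\begin{equation}\label{eq:blocks}
 \sum_v(k_v-2)^+\le3F_3+F_2-2(n-z)=4n-4e-12+3F_1+2z.
\end{equation}

A block $B$ with $e_B$ edges induces a connected plane graph with
$e_B-|B|+2$ faces. Call such a face \emph{special} if it is a face of the
triangulation, or if it is the union of the faces around an enclosed
vertex. Over all blocks there are $F_1+z$ special faces.

If every block has a face that is not special, then $F_1+z\le e-n+q$.
Otherwise all faces of some block are special. Then all other blocks are
enclosed vertices, so $z=q-1\ge3$ and $F_1+z=e-n+q+1$. In either case,
\[
 3F_1+2z\le4(F_1+z)-2z\le4(e-n+q).
\]
Substituting this into \eqref{eq:blocks} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:weak}
In the weakly connected case, $|U|+\kappa(H)\le6X$ unless $H$ is a
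backbone.
\end{proposition}
\begin{proof}
Take as blocks the components of $G\langle H\rangle$ and the single
vertices of $U$. There are $q=\kappa(H)+|U|$ blocks. If $q=1$, then either
$H$ is a backbone or $G$ is a single vertex lying in $U$. The latter is
impossible, since this vertex has marginal one. Hence $q\ge2$.

Every vertex of $H$ has all its neighbors in its own block, so it has
$k_v=0$. In each outcome, the edges incident with $S$ connect all blocks.
The edges at one vertex $v$ join $k_v$ pairs of blocks. Therefore
$q-1\le\sum_{v\in S\setminus H}k_v$. Take expectations, use $x_v<1/6$
outside $H$, and apply Lemma~\ref{lem:blocks}:
\[
 q-1\le2X+\frac16\sum_v(k_v-2)^+\le2X+\frac{4q-6}{6}.
\]
This rearranges to $q\le6X$.
\end{proof}

\section{Terminals and the connected case}\label{sec:conn}

We first contract the components of $G[H]$ and reduce to a triangulation.
We then give each remaining vertex a capacity and bound the total capacity
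by Euler's formula. Finally, we compare the capacities with the numbers of
children in a search tree of one random outcome.

\subsection{Reduction to a triangulation}

\begin{definition}
An \textbf{instance} consists of a connected planar graph $\Gamma$, an
independent set $K$ of \textbf{terminals}, and a random set
$S\subseteq V(\Gamma)\setminus K$. We require that $S\cup K$ is always a
connected dominating set and that all marginals of $S$ are below $1/4$.
We write
\[
 A=N(K),\qquad U=V(\Gamma)\setminus N[K],\qquad \Phi=2|K|+|U|,
\]
and we also require that $U\ne\varnothing$ or $|K|\ge2$. The set $K$ may
be empty.
\end{definition}

\begin{fact}\label{fact:cuts}
In an instance, deleting at most three non-terminals leaves a connected
graph. Every vertex of $K\cup U$ has degree at least four.
\end{fact}
\begin{proof}
With positive probability, $S$ avoids the deleted vertices. In such an
outcome $S\cup K$ is a connected dominating set of the remaining graph.
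This proves the first claim.

For $u\in U$, the set $N[u]$ has no terminal and always meets $S$. Hence
it has at least five vertices. For $t\in K$, the set $N(t)\subseteq A$
separates $t$ from the other vertices of $K\cup U$, and there is such a
vertex. The first claim gives $|N(t)|\ge4$.
\end{proof}

\begin{lemma}\label{lem:triangulate}
Every instance can be changed into one with the same $K$ and $U$, and with
no larger $\E|S|$, such that:
\begin{enumerate}[(i)]
\item Every vertex of $A$ has at least two neighbors in $K\cup U$.
\item The graph $\Gamma$ is a plane triangulation.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $a\in A$ has only one neighbor $t$ outside $A$. Then $t$ is a
terminal. Contract $a$ into $t$ and remove $a$ from $S$. All new neighbors
of $t$ lie in $A$, so we obtain an instance with the same $K$ and $U$.
Repeating this gives (i).

Now fix an embedding, and add edges between nonadjacent non-terminals for
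as long as this can be done without crossings. The result is an instance
satisfying (i). By (i) and Fact~\ref{fact:cuts}, all degrees are at least
two.

Let $f$ be a face. Its boundary walk has consecutive vertices $a,v,b$ with
$a,b\notin K$: take for $v$ a terminal on $f$ if there is one, and any
vertex otherwise. We have $a\ne b$. Draw an arc from $a$ to $b$ inside
$f$, close to the path $avb$. By maximality, $ab$ is an edge. The arc and
this edge form a closed curve. By Fact~\ref{fact:cuts}, all vertices other
than $a,b$ lie on the same side of this curve as $v$. The other side
contains no vertex, and hence no edge. It follows that $f$ is bounded by
the triangle $avb$.
\end{proof}

Until the end of Section~\ref{sec:outcome}, we fix an instance satisfying
(i) and (ii).

\subsection{Capacities}

\begin{definition}
The \textbf{flanks} of an edge are the third vertices of its two faces. An
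edge between $A$ and $U$ is \textbf{bare} if both flanks lie in $A$. No
other edge is bare. For an edge $av$ with $a\in A$, put
\[
 \omega(av)=
 \begin{cases}
 2&\text{if $v\in K$ or $av$ is bare},\\
 1&\text{if $v\in U$ and $av$ is not bare},\\
 0&\text{if $v\in A$}.
 \end{cases}
\]
The \textbf{capacity} of $a\in A$ is $\ell(a)=\sum_{v\in N(a)}\omega(av)$.
The capacity $\ell(u)$ of $u\in U$ is the number of edges at $u$ that are
not bare.
\end{definition}

No terminal is adjacent to $U$. Thus an edge $au$ of weight one has a
flank $u'\in U$, and $au'$ also has weight one. Each $a\in A$ has a
terminal neighbor and a second neighbor in $K\cup U$. Hence
\begin{equation}\label{eq:four}
 \ell(a)\ge4\qquad(a\in A).
\end{equation}

An \emph{$A$-face} is a face with all three vertices in $A$. Let $F_A$ be
the number of $A$-faces, and let $m$ be the number of components of
$\Gamma[A\cup K]$. We have $m=0$ exactly when $K=\varnothing$.

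\begin{lemma}\label{lem:budget}
We have
\[
 \sum_{v\in A\cup U}(\ell(v)-4)+2F_A\le2\Phi+4m-12.
\]
\end{lemma}
\begin{proof}
Let $e_A$ be the number of edges inside $A$. Every other edge contributes
exactly two to the sum of the capacities. The triangulation has
$3(|K|+|A|+|U|)-6$ edges. So the left side equals $2\Phi-12+2\chi$, where
\[
 \chi=|K|+|A|-e_A+F_A.
\]
It remains to show that $\chi\le2m$. If $K=\varnothing$, then $\chi=0$.

Otherwise let $e_K$ be the number of edges at terminals. Exactly $e_K$
faces contain a terminal, and their vertices lie in $A\cup K$. Hence the
plane graph $\Gamma[A\cup K]$ has $e_A+e_K$ edges and at least $F_A+e_K$
faces. Euler's formula gives $\chi\le m+1\le2m$.
\end{proof}

\subsection{The search tree of one outcome}\label{sec:outcome}

Fix an outcome of $S$. Choose a root $r\in K$ if $K\ne\varnothing$, and
$r\in S$ otherwise. The \emph{depth} of $v$ is the least length of a path
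from $r$ to $v$ whose vertices other than $v$ lie in $S\cup K$. For
$v\ne r$, let the \emph{parent} $p(v)\in S\cup K$ be the predecessor of
$v$ on one such shortest path. This defines a spanning tree of $\Gamma$.
Every neighbor of $p(v)$ has depth at most that of $v$. In particular,
\begin{equation}\label{eq:flanks}
 \text{$p(v)$ and the flanks of $vp(v)$ are not children of $v$.}
\end{equation}

The \emph{load} $L(v)$ is the number of children of $v$ in $U$ plus twice
the number of its children in $K$. Only vertices of $S$ can have positive
load, since all children of a terminal lie in $A$.

For $a\in A\cap S$, let $\beta(a)$ count the children joined to $a$ by a
bare edge. Let $\alpha(a)$ count the $A$-faces containing the edge
$ap(a)$. This edge exists because $r\notin A$.

\begin{lemma}\label{lem:loadA}
For $a\in A\cap S$, we have $L(a)+\beta(a)\le\ell(a)-2+\alpha(a)$.
\end{lemma}
\begin{proof}
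The left side is the total weight of the edges from $a$ to its children.
By \eqref{eq:flanks}, it suffices to find weight $2-\alpha(a)$ on the
edges from $a$ to $p(a)$ and to the two flanks.

If $ap(a)$ has weight two, we are done. If it has weight one, then so does
the edge to one of its flanks. If it has weight zero, then $p(a)\in A$.
Exactly $2-\alpha(a)$ flanks then lie outside $A$, and the edge to each of
them has weight at least one.
\end{proof}

The term $4m$ in Lemma~\ref{lem:budget} must also be paid for. Let $M$ be
a component of $\Gamma[A\cup K]$ with $r\notin M$. Choose a vertex of
least depth in $M$. Its parent $u$ lies in $U\cap S$, and we \emph{charge}
$M$ to $u$. All vertices of $M$ are deeper than $u$. Let $\mu(u)$ be the
number of components charged to $u$.

\begin{lemma}\label{lem:loadU}
For $u\in U\cap S$ with $u\ne r$, we have $L(u)+\mu(u)\le(\ell(u)-2)^+$.
\end{lemma}
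\begin{proof}
By the choice of the charges, a component charged to $u$ contains neither
$p(u)$ nor a flank of $up(u)$. If $u$ has no neighbor in $U$, then
$L(u)=0$. Its neighbors form a cycle in $A$ through $p(u)$, so $\mu(u)=0$
as well.

Suppose that $u$ has a neighbor in $U$. Its neighbors in $A$ form maximal
intervals in the cyclic order around $u$. Each interval lies in one
component of $\Gamma[A\cup K]$, and the edges from $u$ to its first and
last vertex are not bare. Thus a non-bare edge leads from $u$ to each
component charged to $u$, and to each child in $U$. Call a non-bare edge
at $u$ \emph{idle} if it leads to no such component and to no such child.
It suffices to find two idle edges.

If $p(u)\in U$, the edges to $p(u)$ and to the flanks of $up(u)$ are idle.
Otherwise $p(u)$ lies in one of the intervals. If this interval has at
least two vertices, the edges to its first and last vertex are idle. If it
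consists of $p(u)$ alone, both flanks lie in $U$, and the edges to them
are idle by \eqref{eq:flanks}.
\end{proof}

Write $\alpha$ and $\beta$ for the sums of $\alpha(a)$ and $\beta(a)$ over
$A\cap S$.

\begin{corollary}\label{cor:outcome}
In every outcome,
\[
 \Phi+m-3\le2|S|+\sum_{v\in S}(\ell(v)-4)^++\alpha-\beta.
\]
\end{corollary}
\begin{proof}
Note that $(\ell(v)-2)^+\le2+(\ell(v)-4)^+$. If $K\ne\varnothing$, the
loads sum to $\Phi-2$, and $m-1$ components are charged. The claim is then
the sum of Lemmas~\ref{lem:loadA} and~\ref{lem:loadU} over $S$.

If $K=\varnothing$, then $m=\alpha=\beta=0$ and the loads sum to $\Phi-1$.
Use Lemma~\ref{lem:loadU} on $S\setminus\{r\}$, and use
$L(r)\le\ell(r)\le4+(\ell(r)-4)^+$ for the root.
\end{proof}

\begin{lemma}\label{lem:expect}
We have $\E\alpha\le F_A/2$ and
$\E\beta\ge\frac14\sum_{u\in U}(4-\ell(u))^+$.
\end{lemma}
\begin{proof}
An $A$-face $abc$ contributes to $\alpha$ once for each of its tree edges
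with both ends in $S$. These edges form a forest on $S\cap\{a,b,c\}$, so
there are at most $|S\cap\{a,b\}|$ of them. The expectation of this number
is below $1/2$.

If $K=\varnothing$, no edge is bare, and $\ell(u)\ge4$ for all $u$ by
Fact~\ref{fact:cuts}. The second claim is then trivial. Otherwise every
$u\in U$ has a parent in $S$. The edge to this parent can be non-bare only
if $S$ contains one of $\ell(u)$ fixed vertices. So it is bare with
probability at least $(1-\ell(u)/4)^+$. Sum over $U$.
\end{proof}

\subsection{The bound for connected backbones}

\begin{proposition}\label{prop:conn}
In the connected case, $|U|+2\kappa(H)\le4X$ unless $H$ is a backbone.
\end{proposition}
\begin{proof}
Contract each component of $G[H]$ to a terminal, and replace the random
backbone $S$ by $S\setminus H$. Since $S\cup H$ is always a backbone and
$H$ is not, this gives an instance. It has $\Phi=|U|+2\kappa(H)$. After
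Lemma~\ref{lem:triangulate}, it satisfies (i), (ii) and $\E|S|\le X$.

Take expectations in Corollary~\ref{cor:outcome} and apply
Lemma~\ref{lem:expect}. All marginals are below $1/4$, so
\begin{align*}
 \Phi+m-3
 &\le2X+\frac14\Bigl(\sum_{v\in A\cup U}(\ell(v)-4)^+
      -\sum_{u\in U}(4-\ell(u))^++2F_A\Bigr)\\
 &=2X+\frac14\Bigl(\sum_{v\in A\cup U}(\ell(v)-4)+2F_A\Bigr)\\
 &\le2X+\frac\Phi2+m-3.
\end{align*}
The equality uses \eqref{eq:four}, and the last step is
Lemma~\ref{lem:budget}. Hence $\Phi\le4X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}.

\section{The constant-round backbone algorithm}\label{sec:alg}

One algorithm serves both problems. It has two parameters, a number
$\delta>0$ and an integer $R\ge3$. All ties are broken by identifiers.

\subsection{The three phases}

The first phase rests on the next lemma. It adapts the construction of
\cite{AS} to backbones, and we prove it in Appendix~\ref{app:random}.

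\begin{lemma}\label{lem:random}
For every $\delta>0$, a randomized constant-round algorithm computes a
random backbone $S$ with $\E|S|\le(1+\delta)\OPT$ on every connected
planar graph. The marginals of $S$ can be computed exactly by a
deterministic constant-round algorithm.
\end{lemma}

\begin{enumerate}[label=Phase \arabic*.,leftmargin=*]
\item Compute the marginals $x_v$ of Lemma~\ref{lem:random}, and the sets
$H$ and $U$ of Definition~\ref{def:heavy}.
\item Consider each component $W$ of $G[U]$. If $|W|\ge R$ or $W=V$, put
$W'=W$. Otherwise choose $a\in N(W)$, a spanning tree of $G[W\cup\{a\}]$,
and a leaf $y\ne a$ of this tree, and put $W'=(W\cup\{a\})\setminus\{y\}$.
Let $D$ be the union of $H$ and all sets $W'$.
\item Extend $D$ to a backbone by Lemma~\ref{lem:connect}, and output it.
\end{enumerate}

Within $O(R)$ rounds, a vertex of $U$ either learns its whole component or
learns that the component has at least $R$ vertices. So the second phase
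takes constant time.

\subsection{The cost of the first two phases}

\begin{lemma}\label{lem:two}
The set $D$ is dominating, $|D|\le\rho\,x(V)$, and
\[
 |D|+s(\kappa(D)-1)\le(1+2/R)\,\rho\,x(V).
\]
\end{lemma}
\begin{proof}
Each $W'$ is connected, dominates $W$, and has $|W|$ vertices. Thus $D$ is
dominating and $|D|\le|H|+|U|$. Also $|H|\le\rho\,x(H)$. If $H$ is a
backbone, then $D=H$ and both bounds follow.

Assume that $H$ is not a backbone. Theorem~\ref{thm:structure} gives
\begin{equation}\label{eq:total}
 |H|+|U|+s\,\kappa(H)\le\rho\,x(V),
\end{equation}
which proves the first bound. If $H=\varnothing$, then $D=V$ and
$\kappa(D)=1$. Otherwise, for each $W$ with $|W|<R$, the set $W'$ contains
a neighbor of $H$ and creates no new component. Each of the at most
$|U|/R$ other sets creates at most one. So in all cases
$\kappa(D)-1\le\kappa(H)+|U|/R$. The second bound now follows from
\eqref{eq:total} and $s\le2$.
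\end{proof}

\section{The connecting phase and the approximation guarantee}\label{sec:third}

\subsection{The connecting phase}

Let $D$ be a dominating set. We use the owner blocks and the contact graph
of \cite{Waw26}. Assign each vertex outside $D$ to a neighbor in $D$. The
\emph{owner block} $B_d$ consists of its \emph{center} $d\in D$ and the
vertices assigned to $d$. The \emph{contact graph} $J$ on $D$ has an edge
$dd'$ whenever an edge of $G$ joins $B_d$ and $B_{d'}$. It is obtained from
$G$ by contractions, so it is connected and planar.

In the connected case, call an edge $dd'$ of $J$ \emph{free} if
$dd'\in E$. In the weakly connected case, call it free if some edge
between $B_d$ and $B_{d'}$ has an end in $D$. In both cases, the free edges
form a graph on $D$ with exactly $\kappa(D)$ components.

To \emph{buy} an edge $dd'$ of $J$, choose an edge $yy'$ with $y\in B_d$
and $y'\in B_{d'}$. Select $y$ in the weakly connected case, and both $y$
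and $y'$ in the connected case. This joins $d$ to $d'$ with at most $s$
new vertices.

\begin{lemma}\label{lem:connect}
Every dominating set $D$ is contained in a backbone of size at most
$|D|+s(\kappa(D)-1)$. In $O(R)$ deterministic rounds, one can find a
backbone of size at most
\[
 |D|+s(\kappa(D)-1)+12|D|/R.
\]
\end{lemma}
\begin{proof}
Order the edges of $J$ by placing the free edges first and breaking ties
by identifiers. Let $T$ be the minimum spanning tree for this order. It
has $\kappa(D)-1$ edges that are not free. Buying them proves the first
claim.

For the second claim, we break short cycles as in \cite{Dubhashi}. Delete
simultaneously every edge that is the last edge, in our order, of a cycle
of length at most $R$ in $J$. This takes $O(R)$ rounds. No edge of $T$ is
the last edge of a cycle, so the remaining graph $J'$ contains $T$. We buy
all edges of $J'$ that are not free, and obtain a backbone.

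The number of edges of $J'$ outside $T$ is less than its number of faces.
If $J'\ne T$, each face boundary contains a cycle, and so has more than
$R$ edges. Hence there are at most $2|E(J')|/R\le6|D|/R$ faces. Each extra
edge costs at most two vertices.
\end{proof}

\subsection{The approximation guarantee}

\begin{theorem}\label{thm:upper}
For every $\eps>0$, there are $\delta$ and $R$ for which the algorithm
returns a backbone of size at most $(\rho+\eps)\OPT$. Its number of rounds
depends only on $\eps$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:connect}, the output has size at most
$(1+14/R)\,\rho\,x(V)$. By Lemma~\ref{lem:random}, $x(V)\le(1+\delta)\OPT$.
Choose $\delta$ small and $R$ large.
\end{proof}

For the lower bounds, let $P_n^h$ be the graph on $\{1,\ldots,n\}$ in which
two vertices are adjacent when they differ by at most $h$. The following
proposition is proved in Appendix~\ref{app:lower}.

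\begin{proposition}\label{prop:lower}
Fix $h\ge1$ and $\eps>0$. On the graphs $P_n^h$, no deterministic
constant-round algorithm has ratio $h-\eps$ for connected domination, or
ratio $2h-\eps$ for weakly connected domination. This holds even if $n$ is
known and the identifiers are $1,\ldots,n$.
\end{proposition}

The graph $P_n^3$ is planar: insert each vertex into a face bounded by the
previous three. So Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower}
with $h=3$ prove Theorems~\ref{thm:weak} and~\ref{thm:conn}.

\section{Scope and further questions}

For connected domination, it remains open whether ratio $3+\eps$ is
possible on planar graphs. The coefficient four in
Proposition~\ref{prop:conn} cannot be lowered (Appendix~\ref{app:sharp}).
A better analysis could use the fact that some components of $G[H]$ can be
joined by a single vertex. For weakly connected domination, one may ask
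whether ratio exactly six can be attained, as seven is attained for
domination in \cite{ASW}. Our algorithm uses long messages, and we make no
claim for models with bounded message size.

\subsection{A consequence for outerplanar graphs}

On outerplanar graphs the first phase is enough.

\begin{corollary}
For every $\eps>0$, minimum connected dominating set on connected
outerplanar graphs has a deterministic constant-round
$(2+\eps)$-approximation, and no such $(2-\eps)$-approximation.
\end{corollary}
\begin{proof}
The graph $P_n^2$ is outerplanar, which gives the lower bound. A complete
graph is solved directly. For any other input, apply Lemma~\ref{lem:random}
with $\delta=\eps/2$ and output $Y=\{v:x_v\ge1/2\}$. Then
$|Y|\le(2+\eps)\OPT$.

Let $Z$ be a minimal set separating two nonadjacent vertices. We have
$|Z|\le2$, since $G$ has no $K_{2,3}$ minor. Every connected dominating set
meets $Z$, so $x(Z)\ge1$ and $Y$ meets $Z$. Therefore any two nonadjacent
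vertices are joined by a path with all inner vertices in $Y$. It follows
that $Y$ is nonempty, connected and dominating.
\end{proof}

\section*{Use of generative AI}
The proofs and the text of this paper were produced by an AI system. They
have not been checked with a proof assistant.

\appendix

\section{Construction of the random backbone}\label{app:random}

The clustering below is the random star contraction of
\cite{CHW,LeviRon,AS}. We use one external result: a deterministic
constant-round algorithm finds a dominating set of a planar graph of at
most $52$ times the minimum size \cite{LPW,Waw14}.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Compute a dominating set $D_0$ with $|D_0|\le52\,\OPT$, its owner blocks,
and its contact graph $J_0$. This graph has at most $156\,\OPT$ edges.

\emph{Clustering.}
We maintain a partition of $J_0$ into connected parts, starting with single
vertices. The weight of a pair of parts is the number of edges of $J_0$
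between them. Let $C$ be the total weight. In one step, every part that has
a neighboring part points to one of largest weight, and every part tosses a
fair coin. A part with tails merges into the part it points to if that part
has heads.

The graph of parts is planar, so it has an orientation with outdegrees at
most three. Hence the pointers have total weight at least $C/3$. Each
pointer is used with probability $1/4$, and two opposite pointers are never
both used. One step therefore lowers $C$ by at least $C/12$ in expectation.
It turns a diameter bound $\Delta$ into $3\Delta+2$. After $t$ steps, the
parts have diameter below $3^t$ in $J_0$, and
\[
 \E C\le156\,(11/12)^t\,\OPT.
\]

\emph{The backbone.}
A \emph{cluster} is the union of the owner blocks of one part. It is
connected and has diameter $O(3^t)$. In each cluster $Q$, select a minimum
backbone of $G[Q]$. For each of the $C$ edges of $J_0$ between parts, also
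select both ends of one edge of $G$ joining the two blocks. Let $S$ be the
selected set. Each $S\cap Q$ is a backbone of $G[Q]$, and the chosen edges
join all clusters. So $S$ is always a backbone of $G$.

\emph{Its size.}
If there is one cluster, $S$ is optimal. Otherwise let $S^*$ be a minimum
backbone of $G$. For a cluster $Q$, let $Z_Q\ne\varnothing$ be the set of
its centers that have a neighbor in another part of $J_0$. Then
$\sum_Q|Z_Q|\le2C$. Every vertex of $Q$ with a neighbor outside $Q$ lies in
the block of a center in $Z_Q$. Hence $Y_Q=(S^*\cap Q)\cup Z_Q$ dominates
$G[Q]$.

We claim that $\kappa(Y_Q)\le|Z_Q|$ in the graph $G[Q]$. In the connected
case with $S^*\subseteq Q$, the set $Y_Q$ is connected, and the claim holds.
In all other cases, each vertex of $S^*\cap Q$ has a path to $V\setminus Q$
in $G[S^*]$ or in $G\langle S^*\rangle$, according to the problem. Follow
this path until just before it leaves $Q$, and then go to the center of the
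current block. This joins the vertex to $Z_Q$ and proves the claim.

By the first part of Lemma~\ref{lem:connect}, $G[Q]$ has a backbone of size
at most $|S^*\cap Q|+3|Z_Q|$. Summing gives $|S|\le\OPT+6C+2C$. For a large
enough $t=t(\delta)$, we get $\E|S|\le(1+\delta)\OPT$.

\emph{The marginals.}
Give each vertex $t$ coins, and let each part use the coins of its center of
least identifier. Whether $v\in S$ depends only on a neighborhood of $v$ of
constant radius and on the coins in it. The vertex $v$ collects this
neighborhood and tries all values of these coins. This gives $x_v$ exactly.
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

We use the Ramsey argument of \cite{CHW}, in the form for powers of paths
from \cite{AS}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider a $T$-round algorithm that always outputs a dominating set. Put
$b=h(T+1)$, fix an integer $M>2b+2h$, and let $n\equiv1\pmod{2h}$ be large.
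Number the ports of each vertex in the order of its neighbors. For
$b<i\le n-b$, the output at position $i$ is a function of the identifiers at
positions $i-b,\ldots,i+b$. This function does not depend on $i$.

Color each $(2b+1)$-subset of $\{1,\ldots,n\}$ by the value of this function
on its elements in increasing order. By Ramsey's theorem, there is
$N=N(b,M)$ such that any $N$ identifiers contain $M$ whose $(2b+1)$-subsets
all have one color. Remove such sets of $M$ identifiers until fewer than $N$
remain. Place each removed set on consecutive positions in increasing order,
and place the remaining identifiers last.

In each of these segments, the middle $M-2b\ge2h+1$ vertices give the same
output. They include a whole closed neighborhood, so they are all selected.
The algorithm thus selects at least $(1-2b/M)(n-N)$ vertices.

The positions congruent to $1$ modulo $h$ form a connected dominating set of
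size at most $n/h+1$. The positions congruent to $1$ modulo $2h$ form a
weakly connected dominating set of size at most $n/(2h)+1$. Letting first $n$
and then $M$ grow gives the two bounds.
\end{proof}

\section{Sharpness of the bound for connected backbones}\label{app:sharp}

\begin{proposition}
For every $k\ge2$, there is a planar graph with random connected dominating
sets for which $U=\varnothing$, $\kappa(H)=k$, and $4X$ is arbitrarily close
to $2k$.
\end{proposition}
\begin{proof}
Place $t_1,\ldots,t_k$ on a line. Join each pair $t_i,t_{i+1}$ by three paths
of length two, with middle vertices $y_{i,1},y_{i,2},y_{i,3}$. Add one vertex
above the line and one below it, each adjacent to all $t_i$. This graph is
planar.

Fix $0<\eta<1/8$. The random set always contains all $t_i$. In addition, it
contains exactly one of five sets: the upper vertex, the lower vertex, or
$\{y_{1,j},\ldots,y_{k-1,j}\}$ for some $j\in\{1,2,3\}$. The first two
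choices have probability $1/4-\eta$ each, and the other three share the rest
equally. Every outcome is a connected dominating set. Only the vertices $t_i$
have marginal at least $1/4$. They are independent and dominate the graph, so
$\kappa(H)=k$ and $U=\varnothing$. Finally,
\[
 X=2(1/4-\eta)+(k-1)(1/2+2\eta)=k/2+2\eta(k-2).\qedhere
\]
\end{proof}

This example concerns the inequality in Proposition~\ref{prop:conn}. It gives
no lower bound of four for distributed algorithms.

\end{document}
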